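# Minimal degrees for computability almost everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are no minimal generic degrees, for either uniform or nonuniform reducibility. Every nonzero generic degree bounds a nonzero density-1 degree, which answers a question of Igusa, and it bounds a copy of $(\mathcal P(\omega),\subseteq)$. In contrast, we construct sets whose degrees are minimal simultaneously for uniform and nonuniform coarse reducibility and for uniform and nonuniform dense reducibility.

## 1. Introduction

Astor [A] asks what "computable almost everywhere" should mean. The standard candidates allow an algorithm to diverge, to err, or to do both, on a set of density 0. Each gives a degree structure. We determine which of these structures have minimal degrees.

Sets are identified with their characteristic functions. For partial functions $f,g$ from $\omega$ to $\{0,1\}$, write $f\approx g$ if $\{m:f(m){\downarrow}=g(m){\downarrow}\}$ has asymptotic density 1. This relation is symmetric and transitive. A partial function $f\approx A$ is a *dense description* of the set $A$. It is a *coarse description* if it is also total, and a *generic description* if it is never wrong. (Allowing values in $\omega$ changes nothing, since values above 1 can be replaced by 0.)

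A set is *densely*, *coarsely* or *generically computable* if it has a partial computable description of that kind. Following [JS1, AHJ], write $B\le_{ug}A$ if a single enumeration operator maps every generic description of $A$ to a generic description of $B$. Write $B\le_{ng}A$ if the operator may depend on the description. Define $\le_{ud}$ and $\le_{nd}$ in the same way from dense descriptions, and $\le_{uc}$ and $\le_{nc}$ from coarse descriptions and Turing functionals. All degrees are degrees of sets. A degree is *minimal* if it is nonzero and only zero lies strictly below it.

### Previous results

Minimal *pairs* exist in the coarse [HJKS], dense [AHJ] and generic [H] degrees. The existence of minimal generic *degrees* is recorded as open in [I2, CI, JS2, H].

Igusa [I2] showed that the uniform generic degree of a density-1 set is never minimal. He asked whether every nonzero generic degree bounds a nonzero density-1 degree [I2, Question 3]. This was known for degrees above a nonzero embedded Turing degree [I1]. Cholak and Igusa [CI] proved it for further classes, including the 1-random and 1-generic sets.

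Royer [R] has announced a minimal coarse degree. My understanding is that his result concerns uniform reducibility, and I claim no priority for that case. I have not been able to consult the full text of [R], so the comparison with Theorem 2 carries that qualification.

### New results

**Theorem 1.** *Suppose $A$ is not generically computable.*

1. *There is a density-1 set $B\le_{ug}A$ that is not generically computable.*
2. *There are density-1 sets $C_S\le_{ug}A$, for $S\subseteq\omega$, such that $C_S\le_{ug}C_T$ if $S\subseteq T$, and $C_S\not\le_{ng}C_T$ otherwise.*

*In particular, there are no minimal uniform or nonuniform generic degrees.*

**Theorem 2.** *There is a set $A$, not densely computable, such that for every set $B$:*

1. *if $B\le_{nc}A$, then $B$ is coarsely computable or $A\le_{uc}B$;*
2. *if $B\le_{nd}A$, then $B$ is densely computable or $A\le_{ud}B$.*

*Thus $A$ has minimal degree for each of $\le_{uc},\le_{nc},\le_{ud},\le_{nd}$. Such sets occupy continuum many degrees in each structure.*

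Consequently, neither generic degree structure is elementarily equivalent, as a partial order, to any of the coarse or dense ones. The minimal degree problem for the effective dense reducibilities of [AHJ] is not settled here.

### Notation

Let $I_n=[2^n,2^{n+1})$ and $\mu_n(S)=2^{-n}|S\cap I_n|$. A set $S$ has density 1 if and only if $\mu_n(S)\to1$ [CI, Lemma 4.5]. Put
$$\operatorname{dis}_n(f,g)=\mu_n\{m:f(m){\downarrow}\ne g(m){\downarrow}\},\qquad \operatorname{gap}_n(f)=\mu_n(\omega\setminus\operatorname{dom}f).$$
Then
$$\operatorname{dis}_n(f,h)\le\operatorname{dis}_n(f,g)+\operatorname{dis}_n(g,h)+\operatorname{gap}_n(g).\tag{1}$$
As usual, $W_e$ is the $e$-th c.e. set.

## 2. There are no minimal generic degrees

A density-1 set is generically computable exactly when it has a c.e. subset of density 1. For Theorem 1(1), it therefore suffices to find an enumeration operator $\Gamma$ such that:

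- **(a)** $\Gamma(d)$ has density 1 for every generic description $d$ of $A$;
- **(b)** $B=\Gamma(A)$ has no c.e. subset of density 1.

Indeed, $\Gamma(d)\subseteq B$, so the constant function 1 on $\Gamma(d)$ is a generic description of $B$.

Case 1 below is the leftmost-path argument of [I1, CI], included for completeness. Case 2 is new.

### Case 1: $A$ has no $\Delta^0_2$ coarse description

For $e<s$, let $J_{e,s}=\{m\in I_s:m\equiv2^e\pmod{2^{e+1}}\}$. These sets are pairwise disjoint, and $\mu_s(J_{e,s})=2^{-e-1}$.

For each $e$, we compute binary strings $\tau_{e,s}$ at stages $s>e$. Say that $t$ is *hit* at stage $s$ if $e<t<s$ and $W_{e,s}$ meets $J_{e,t}$. Let $\lambda_{e,s}$ be the lexicographically least string of length $s$ that extends no $\tau_{e,t}$ with $t$ hit. If there is none, procedure $e$ stops forever. Otherwise, let $\tau_{e,s}$ be the shortest initial segment of $\lambda_{e,s}$ different from all earlier $\tau_{e,t}$. Define the enumeration operator
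$$\Gamma(d)=\omega\setminus\bigcup\{J_{e,s}:\tau_{e,s}\text{ is defined and compatible with }d\}.$$

Suppose procedure $e$ never stops. Then $\lambda_{e,s+1}{\restriction}s\ge_{\rm lex}\lambda_{e,s}$, so these strings converge to a $\Delta^0_2$ set $L_e$. The $\tau_{e,s}$ are distinct, so their lengths tend to infinity, and they also converge to $L_e$.

*Proof of (a).* Since $L_e\not\approx A$, the set $L_e\triangle A$ meets $\operatorname{dom}d$. Hence, whether or not procedure $e$ stops, only finitely many $\tau_{e,s}$ are compatible with $d$. For every $k$, it follows that
$$\limsup_s\mu_s(\omega\setminus\Gamma(d))\le\sum_{e\ge k}2^{-e-1}=2^{-k}.$$

*Proof of (b).* Suppose $W_e\subseteq\Gamma(A)$. If $t$ is ever hit, then $\tau_{e,t}\not\prec A$. So procedure $e$ never stops. Every $\rho\prec L_e$ equals some $\tau_{e,t}$, since otherwise $|\tau_{e,s}|\le|\rho|$ for all large $s$. Such a $t$ is never hit, because $\lambda_{e,s}$ extends $\rho$ for all large $s$. Thus $W_e$ misses $J_{e,t}$ for infinitely many $t$, and does not have density 1.

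### Case 2: $A$ has a $\Delta^0_2$ coarse description $L$

We devote a block of $B$ to each guess at $L{\restriction}I_n$, and record there where the guess agrees with $A$. When a guess is abandoned, we fill in almost all of its block. We leave unfilled a few points that c.e. sets have already enumerated. These points ensure that a c.e. subset of $B$ gives correct information about $A$ even through guesses that are later abandoned.

Fix a computable approximation $L=\lim_tL_t$. A *guess* is a pair $(n,t)$ such that $t=0$ or $L_t{\restriction}I_n\ne L_{t-1}{\restriction}I_n$. It *dies* at the first $s>t$ with $L_s{\restriction}I_n\ne L_t{\restriction}I_n$, and is *alive* from stage $t$ until then. For each $n$, exactly one guess never dies, and it agrees with $L$ on $I_n$.

Assign to the guess $(n,t)$ the block $I_m$, where $m=2\langle n,t\rangle\ge2n$. The map $\pi(y)=\lfloor y/2^{m-n}\rfloor$ sends $I_m$ onto $I_n$, with fibres of equal size.

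Enumerate a set $F$ as follows. Put into $F$ every number outside the assigned blocks. When $(n,t)$ dies at stage $s$, do the following in its block $I_m$:

- for each $e\le n$ and $x\in I_n$ such that $W_{e,s}$ meets $\pi^{-1}(x)$, *protect* the least element of $W_{e,s}\cap\pi^{-1}(x)$;
- put all unprotected elements of $I_m$ into $F$.

Define
$$\Gamma(d)=F\cup\bigcup_{(n,t)\text{ a guess}}\{y\in I_{2\langle n,t\rangle}:d(\pi(y)){\downarrow}=L_t(\pi(y))\}.$$

*Proof of (a).* If $I_m$ belongs to a guess $(n,t)$ that dies, then
$$\mu_m(\omega\setminus\Gamma(d))\le(n+1)2^{n-m}\le(m+1)2^{-m/2}.$$
If it belongs to the permanent guess for $n$, then
$$\mu_m(\omega\setminus\Gamma(d))\le\operatorname{gap}_n(d)+\mu_n(A\triangle L).$$
There is only one permanent guess for each $n$, so $n\to\infty$ as $m\to\infty$ along these blocks. Both bounds therefore tend to 0.

*Proof of (b).* Suppose $W_e\subseteq\Gamma(A)$ has density 1. Given $x\in I_n$ with $n\ge e$, search for a guess $(n,t)$ and a stage $s$ at which the guess is alive and $W_{e,s}$ meets the fibre over $x$ in its block. If the search succeeds, put $\psi(x)=L_t(x)$.

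In that case the fibre contains some $y\in W_e\setminus F$. If the guess never dies, this holds because its block is disjoint from $F$. If it dies later, an element of $W_e$ in the fibre is protected. Since $y\in\Gamma(A)\setminus F$, we have $A(x)=L_t(x)$. So $\psi$ is never wrong.

If $n\ge e$ and $I_m$ is the block of the permanent guess for $n$, then $\operatorname{gap}_n(\psi)\le\mu_m(\omega\setminus W_e)$. This tends to 0. Thus $\psi$ is a partial computable generic description of $A$, a contradiction. Theorem 1(1) is proved.

### Proof of Theorem 1(2)

Take $B$ from part (1). Every c.e. set of density 1 has infinitely many elements outside $B$. We colour $\omega\setminus B$ by finite extensions, with colour classes $Z_i$ for $i\in\omega$. For every $i$ and every enumeration operator $V$, we ensure that
$$V(B\cup Z_i)\text{ is not a density-1 subset of }\omega\setminus Z_i.\tag{2}$$

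Given a finite colouring, let $U$ be $\omega$ minus the points with a colour other than $i$. The final set $B\cup Z_i$ will be contained in $U$. So (2) holds if the c.e. set $V(U)$ does not have density 1. Otherwise, choose an uncoloured $m\in V(U)\setminus B$ and a finite $E\subseteq U$ with $m\in V(E)$. Give colour $i$ to $m$ and to all uncoloured points of $E\setminus B$. This secures (2). Between requirements, colour the least uncoloured point of $\omega\setminus B$.

Put $C_S=\omega\setminus\bigcup_{i\in S}Z_i\supseteq B$. If $C\subseteq C'$ have density 1, then $C'\le_{ug}C$, by keeping only the answers equal to 1. This gives all the asserted reductions.

If $i\in S\setminus T$, the constant function 1 on $B\cup Z_i$ is a generic description of $C_T$. By (2), no generic description of $C_S$ is enumeration reducible to it. Hence $C_S\not\le_{ng}C_T$.

In particular, $C_\emptyset<C_{\{0\}}<C_\omega\le A$ in both generic degree structures. ∎

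## 3. Forcing with Lipschitz maps

We turn to Theorem 2. The outline is Spector's splitting argument for minimal Turing degrees. The obstacle is that a set can be approximable by computable sets to every positive accuracy without being coarsely computable [HJMS]. So it is not enough to handle each accuracy on a separate subtree.

We use conditions whose parameters can be moved in small steps. This will make the output of a nonuniform reduction invariant under finite changes, and invariance lets us handle all accuracies on one condition.

Let $G_j=[0,1]\cap2^{-j}\mathbb Z$ and $\mathbb X=\prod_jG_j$. For $x\in\mathbb X$, let $A_x$ consist of the first $2^nx(n)$ elements of each $I_n$. Then
$$\mu_n(A_x\triangle A_{x'})=|x(n)-x'(n)|.$$

From now on, a *string* is a finite initial segment of a point of $\mathbb X$, and $[\sigma]$ is the set of points extending $\sigma$. We write $x^\sigma$ for $x$ with its first $|\sigma|$ coordinates overwritten by $\sigma$. We write $=^*$ for equality at all but finitely many coordinates, and $\|\cdot\|$ for the supremum norm.

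A *condition* is a map $p:\mathbb X\to\mathbb X$ given by the following computable data:

- integers $\ell_0<\ell_1<\cdots$ and a string of length $\ell_0$, the *stem*;
- for each $i$ in the $j$-th *group* $[\ell_j,\ell_{j+1})$, a 1-Lipschitz map $f_i:G_j\to G_i$, where $f_{\ell_j}(t)=t$.

The point $p(y)$ extends the stem and satisfies $p(y)(i)=f_i(y(j))$ on the $j$-th group. In the same way, $p$ maps strings of length $j$ to strings of length $\ell_j$.

There are countably many conditions. They are injective, are 1-Lipschitz, preserve $=^*$, and are closed under composition. The identity is a condition, as is $r_\sigma(y)=\sigma^\frown y$. Let $[p]$ be the range of $p$, which is compact. Say that $q$ *extends* $p$ if $[q]\subseteq[p]$.

**Lemma 3.** *The extensions of $p$ are exactly the maps $p\circ r$, where $r$ is a condition.*

*Proof.* Suppose $[q]\subseteq[p]$. Put $r(y)(j)=q(y)(\ell_j)$, where the $\ell_j$ belong to $p$. Then $q=p\circ r$. On $[p]$, every coordinate other than the $\ell_j$ is determined by earlier coordinates. On $[q]$, the first coordinate of a group of $q$ is not so determined, so it must be some $\ell_j$. Hence $r$ is a condition. The converse is clear. ∎

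Call $S\subseteq\mathbb X$ *thin* if every condition has an extension whose range misses $S$. Call $S$ *small* if it is a countable union of thin sets.

**Lemma 4.**

1. *No $[p]$ is small.*
2. *If every condition has an extension $q$ with $[q]\cap S$ small, then $S$ is small.*
3. *Images and preimages of small sets under conditions are small.*
4. *If $S$ is small, so is the set of finite modifications of its members.*
5. *If $S$ is Borel, every condition has an extension $q$ with $[q]\cap S$ or $[q]\setminus S$ small.*

*Proof.* (1) Avoid the given thin sets one at a time along a descending sequence of conditions, and use compactness.

(2) The complement of the union of these countably many $[q]$ is thin.

(3) Let $S$ be thin. For any $r$, some extension $p\circ r\circ r'$ misses $S$. So $p^{-1}(S)$ is thin. For the image, let $q$ be given. If $[q]\not\subseteq[p]$, some $q\circ r_\sigma$ misses the closed set $[p]$. Otherwise $q=p\circ r$, and we extend $r$ to miss $S$.

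(4) It suffices to show that $\{x:x^\sigma\in S\}$ is thin when $S$ is thin. Extend a given condition to $p$ with stem of length at least $|\sigma|$. Then $p'(y)=p(y)^\sigma$ is a condition. If $p'\circ r$ misses $S$, then $p\circ r$ is as required.

(5) For closed $S$, either $[p]\subseteq S$ or some $p\circ r_\sigma$ misses $S$. The property is preserved by complements. Now let $S=\bigcup_iS_i$, where each $S_i$ has the property, and fix $p$. If some extension $q$ has $[q]\setminus S_i$ small for some $i$, we are done. Otherwise, (2) and (3) show that each $p^{-1}(S_i)$ is small. Hence $[p]\cap S$ is small. ∎

**Lemma 5 (fusion).** *Let $\sigma$ be a string. Let $\mathcal S_j$ be uniformly computable sets of pairs of strings of length $j+1$. Let $R(a,b,\alpha,\beta)$ be a c.e. relation preserved by extending $\alpha$ and $\beta$.*

*Suppose that, whenever $(a,b)\in\mathcal S_j$ and $\alpha,\beta\succeq\sigma$ have equal length greater than $j$, there are extensions $\alpha u,\beta v$ of equal length such that*
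$$\|u-v\|\le|a(j)-b(j)|\quad\text{and}\quad R(a,b,\alpha u,\beta v).$$
*Then some condition $r$ satisfies $R(a,b,r(a),r(b))$ for all $j$ and all $(a,b)\in\mathcal S_j$.*

*Proof.* Start with stem $\sigma$. Begin group $j$ with the coordinate $t\mapsto t$, and then treat the pairs in $\mathcal S_j$ in turn. For $(a,b)$, let $\alpha,\beta$ be the images of $a,b$ built so far, and search for $u,v$ as in the hypothesis. Append to the group the coordinates
$$f_i(t)=u_i+\operatorname{sgn}(v_i-u_i)\min\{|t-a(j)|,\ |v_i-u_i|\},$$
where $i$ ranges over the positions of $u$. Each $f_i$ is a 1-Lipschitz map from $G_j$ to $G_i$, with $f_i(a(j))=u_i$ and $f_i(b(j))=v_i$. Later additions preserve $R$. ∎

**Lemma 6.** *If $P$ is a $\Pi^0_2$ class, every condition has an extension whose range is contained in $P$ or disjoint from $P$.*

*Proof.* Pulling back, we may assume that the condition is the identity. Write $P=\bigcap_jO_j$, with the $O_j$ uniformly effectively open. If some $[\sigma]$ misses some $O_j$, use $r_\sigma$. Otherwise apply Lemma 5 to the pairs $(a,a)$ and the relation $[\alpha]\subseteq O_j$, taking $u=v$. ∎

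## 4. Invariant functionals

A *functional* $\Theta$ is a $\{0,1\}$-valued Turing functional with oracle in $\mathbb X$. It may be partial. For a string $\sigma$, let $\Theta^\sigma$ be the finite function computed from $\sigma$ in $|\sigma|$ steps. For a condition $r$, let $\Theta r$ be the functional $y\mapsto\Theta^{r(y)}$. Put
$$Y_\Theta=\{y:\Theta^y\approx\Theta^{y'}\text{ for all }y'=^*y\}.$$
This set is closed under finite modifications, and $\operatorname{gap}_n(\Theta^y)\to0$ for each $y\in Y_\Theta$.

Call $\Theta$ *invariant* if $\mathbb X\setminus Y_\Theta$ is small. In that case, by Lemma 4, every $\Theta r$ is invariant, and $Y_\Theta$ meets every set $r([\sigma])$.

**Lemma 7.** *Let $\Theta$ be invariant, $\eta>0$ rational, and $\alpha,\beta$ strings. There are a condition $q$ and an $N$ such that $\operatorname{gap}_n(\Theta^{z^\alpha})\le\eta$ and $\operatorname{gap}_n(\Theta^{z^\beta})\le\eta$ for all $z\in[q]$ and $n\ge N$.*

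*Proof.* For fixed $N$, the points $z$ satisfying these inequalities form a $\Pi^0_2$ class. These classes cover $Y_\Theta$, so one of them is not thin. By Lemma 6, it contains the range of a condition. ∎

Call $\sigma$ *$\delta$-quiet for $\Theta$* if, for some $N$,
$$\operatorname{dis}_n(\Theta^y,\Theta^{y'})\le\delta\quad\text{for all }n\ge N\text{ and }y,y'\in[\sigma].\tag{3}$$
For given $N$ and rational $\delta$, statement (3) is $\Pi^0_1$.

### The splitting case

**Proposition 8.** *Let $\Theta$ be invariant. Suppose that, for some string $\sigma$ and rational $\delta>0$, no extension of $\sigma$ is $\delta$-quiet. Then there is a condition $r$ with the following property. For every $y$, every set $B\approx\Theta^{r(y)}$ and every condition $p$,*
$$A_{p(y)}\le_{uc}B\quad\text{and}\quad A_{p(y)}\le_{ud}B.$$

*Proof.* **Step 1: separating the values 0 and 1.** Fix $j$ and strings $\alpha,\beta\succeq\sigma$ of equal length. Choose $z\in Y_\Theta\cap[\beta]$. Since $\alpha$ is not $\delta$-quiet, there are $n\ge j$ and $y,y'\in[\alpha]$ with
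$$\operatorname{dis}_n(\Theta^y,\Theta^{y'})>\delta,\qquad\operatorname{gap}_n(\Theta^z)\le\delta/3.$$
By (1), one of $\Theta^y,\Theta^{y'}$ disagrees with $\Theta^z$ on more than a $\delta/3$ fraction of $I_n$. Finite extensions of $\alpha$ and $\beta$ witness this.

Apply Lemma 5 to the pairs with $a(j)=0$ and $b(j)=1$, for which the distance constraint is vacuous. We obtain a condition $r_1$ such that the invariant functional $\Theta_1=\Theta r_1$ satisfies
$$y(j)=0,\ y'(j)=1\ \Longrightarrow\ \exists n\ge j\ \ \operatorname{dis}_n(\Theta_1^y,\Theta_1^{y'})>\delta/3.\tag{4}$$

**Step 2: separating nearby values.** Put $c=\delta/24$. Fix $j$, a nonzero $\lambda\in G_j$, and strings $\alpha,\beta$ of equal length. We claim that there are $u,v$ and $n\ge j$ with
$$\|u-v\|\le\lambda,\qquad\operatorname{dis}_n(\Theta_1^{\alpha u},\Theta_1^{\beta v})>c\lambda.$$

Let $M=\lceil1/\lambda\rceil\le2/\lambda$. Apply Lemma 7 to $\Theta_1,\alpha,\beta$ and $\eta=\delta/(12M)$, obtaining $q$ and $N$. Choose $k\ge\max(j,N,|\alpha|)$. For $0\le i\le M$, let $z_i$ be the image under $q$ of the point that has value $\min(i\lambda,1)$ at $k$ and 0 elsewhere. Then $\|z_i-z_{i+1}\|\le\lambda$.

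At the first coordinate of the $k$-th group of $q$, the points $z_0^\alpha$ and $z_M^\alpha$ have values 0 and 1. By (4), their outputs have $\operatorname{dis}_n>\delta/3$ for some $n\ge k$. Consider the chain
$$z_0^\alpha,\ z_0^\beta,\ z_1^\alpha,\ z_1^\beta,\ \ldots,\ z_{M-1}^\beta,\ z_M^\alpha.$$
It has $2M$ steps, and every output along it has $\operatorname{gap}_n\le\eta$. By (1), the disagreements between consecutive outputs sum to more than $\delta/3-2M\eta=\delta/6$. So one of them exceeds $\delta/(12M)\ge c\lambda$. That step joins an extension of $\alpha$ to an extension of $\beta$, and their tails are within $\lambda$. Taking long enough initial segments proves the claim.

Apply Lemma 5 to all pairs with $a(j)\ne b(j)$, obtaining $r_2$. Put $r=r_1\circ r_2$ and $\theta_a=\Theta_1^{r_2(a)}$. Then $\theta_a\subseteq\Theta^{r(y)}$ whenever $a\prec y$. By searching, we can compute nonempty finite sets $D_j\subseteq[j,\infty)$ such that
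$$\max_{n\in D_j}\operatorname{dis}_n(\theta_a,\theta_b)\ge c\,|a(j)-b(j)|\quad\text{whenever }|a|=|b|=j+1.\tag{5}$$

**Step 3: decoding.** For total $g:\omega\to\{0,1\}$, let $a$ be the first string of length $j+1$ minimizing $\max_{n\in D_j}\operatorname{dis}_n(g,\theta_a)$, and put $y_g(j)=a(j)$. Each bit of $A_{p(y_g)}$ is computed from a computably specified finite set of bits of $g$.

Now suppose $f\approx B\approx\Theta^{r(y)}$. Let $\varepsilon_j$ be the maximum, over $n\in D_j$, of the fraction of $I_n$ on which $f$ and $\Theta^{r(y)}$ fail to be both defined and equal. Then $\varepsilon_j\to0$.

For every total $g\supseteq f$, the string $b=y{\restriction}(j+1)$ has $\max_{n\in D_j}\operatorname{dis}_n(g,\theta_b)\le\varepsilon_j$. The minimizing string satisfies the same bound. So (1) and (5) give $|y_g(j)-y(j)|\le2\varepsilon_j/c$. For $i$ in the $j$-th group of $p$, it follows that
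$$|p(y_g)(i)-p(y)(i)|\le2\varepsilon_j/c.\tag{6}$$
Thus $g\mapsto A_{p(y_g)}$ witnesses $A_{p(y)}\le_{uc}B$.

For partial $f$, output a value at $m$ when all total $g\supseteq f$ give that same value for $A_{p(y_g)}(m)$. This is an enumeration operator, and its output on any partial function is single-valued. By (6), the output is defined and correct on all but a $4\varepsilon_j/c$ fraction of $I_i$. Hence $A_{p(y)}\le_{ud}B$. ∎

### The quiet case

**Proposition 9.** *Let $\Theta$ be invariant. Suppose that, for every condition $r$ and rational $\delta>0$, every string has an extension that is $\delta$-quiet for $\Theta r$. Then there is a partial computable $\psi$ with $\Theta^y\approx\psi$ for all $y\in Y_\Theta$. If $\Theta^y$ is total for every $y$, then $\psi$ can be taken total.*

*Proof.* **Step 1: the output is constant.** Let $y,z\in Y_\Theta$, and let $\sigma$ be $\delta$-quiet for $\Theta$. Comparing $y^\sigma$ with $z^\sigma$ gives $\limsup_n\operatorname{dis}_n(\Theta^y,\Theta^z)\le\delta$. As $\delta$ is arbitrary, there is a single set $B$ with $\Theta^y\approx B$ for all $y\in Y_\Theta$.

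If $\sigma$ is $\delta$-quiet for $\Theta r$, comparison with a point of $Y_\Theta\cap r([\sigma])$ gives, by (1),
$$\limsup_n\ \sup_{y\in[\sigma]}\operatorname{dis}_n(\Theta^{r(y)},B)\le\delta.\tag{7}$$

**Step 2: approximating quiet strings.** This step adapts an idea used for 1-generic oracles in [HJMS]. Fix a condition $r$. At stage $n$, choose pairs $(\sigma_{k,n},N_{k,n})$ successively for $k=0,\ldots,n$. Take the least pair, in a fixed enumeration, such that:

- $\sigma_{k,n}$ extends $\sigma_{k-1,n}$, if $k>0$;
- statement (3), for $\Theta r$, this pair and $\delta=2^{-k}$, is not refuted within $n$ steps.

By the hypothesis and induction on $k$, the string $\sigma_{k,n}$ is eventually constant in $n$, with a $2^{-k}$-quiet limit. Let $w^r_n=r(\sigma_{n,n}{}^\frown0^\omega)$. This point is computable uniformly in $n$ and an index for $r$. By (7),
$$\operatorname{dis}_n(\Theta^{w^r_n},B)\to0.\tag{8}$$

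If $\Theta$ is total on every oracle, take $r$ to be the identity and let $\psi$ agree with $\Theta^{w^r_n}$ on $I_n$. This proves the last assertion. The remaining steps treat partial $\Theta$.

**Step 3: test functions.** Use the strings $\sigma_{k,n}$ for the identity condition. For $n>k$, search for $\tau\succeq\sigma_{k+1,n}$ with $\operatorname{gap}_n(\Theta^\tau)\le2^{-k-1}$. Let $t_k(n):I_n\to\{0,1\}$ be $\Theta^\tau{\restriction}I_n$, completed by zeros.

Since $Y_\Theta$ meets every $[\sigma]$, for each $k$ the search succeeds for all large $n$. By (7),
$$\limsup_n\operatorname{dis}_n(t_k(n),B)\le2^{-k}.\tag{9}$$

**Step 4: vanishing error on most of each block.** Uniformly in $i$, we construct a partial computable map $h_i$, defined for all large $n$, whose value $h_i(n)$ is a finite partial function on $I_n$ satisfying
$$\operatorname{gap}_n(h_i(n))\le2^{-i},\qquad\lim_n\operatorname{dis}_n(h_i(n),B)=0.\tag{10}$$

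Fix $i$. Let $e$ range over codes for pairs consisting of a number $N$ and a purported index for a condition $r$. For $n<N$, let $g_e(n)$ be the zero function on $I_n$. For $n\ge N$, let it be the first enumerated part of $\Theta^{w^r_n}{\restriction}I_n$ with $\operatorname{gap}_n\le2^{-i}$. Declare $g_e(n)$ defined only after all earlier values are defined and the index has produced a legal stem and $n$ legal groups.

Each $g_e$ is total or has finite domain. If it is total, then $r$ is a condition, and $\operatorname{dis}_n(g_e(n),B)\to0$ by (8). Some $g_e$ is total, by Lemma 7 with $\alpha,\beta$ empty. Let $e_0$ be the least such index. The algorithm will not use $e_0$.

Let $K(e,n)$ count the pairs $(e',n')$ with $e'<e$ and $n'<n$ for which $g_{e'}(n')$ is defined within $n$ steps. To compute $h_i(n)$, search for an $e$ such that $g_e(n)$ is defined and, for every $k<K(e,n)$,
$$t_k(n)\text{ is defined and }\operatorname{dis}_n(g_e(n),t_k(n))\le2^{-k+1}.$$
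Output the first such $g_e(n)$ found.

The numbers $K(e_0,n)$ are bounded in $n$. So by (9), $e_0$ qualifies for all large $n$, and the search terminates. For large $n$, no $e<e_0$ qualifies. The error of $g_{e_0}(n)$ tends to 0. Finally, fix $k$. For all large $n$, every $e>e_0$ has $K(e,n)>k$, because $g_{e_0}$ is total. If such an $e$ is chosen, then
$$\operatorname{dis}_n(h_i(n),B)\le2^{-k+1}+\operatorname{dis}_n(t_k(n),B).$$
Since $k$ is arbitrary, (9) now yields (10).

**Step 5: merging.** For $m\in I_n$, compute $h_0(n),h_1(n),\ldots$ in order until one has $m$ in its domain. Let $\psi(m)$ be its value there. For fixed $i$ and all large $n$, the fraction of $I_n$ on which $\psi$ is undefined or wrong is at most
$$2^{-i}+\sum_{i'\le i}\operatorname{dis}_n(h_{i'}(n),B).$$
By (10), $\psi\approx B$. ∎

## 5. Nonuniform reductions are invariant

The argument of this section is modelled on Hjorth's turbulence argument [Hj]. Let
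$$\mathbb U=\{u\in\mathbb R^\omega:u(j)\in2^{-j}\mathbb Z\text{ for all }j,\text{ and }u(j)\to0\}.$$
With the supremum norm, this is a Polish group in which the finitely supported elements are dense. For $x\in\mathbb X$, let $x\boxplus u\in\mathbb X$ be $x+u$ with each coordinate truncated to $[0,1]$. Then $A_{x\boxplus u}$ is a coarse description of $A_x$.

For functionals $\Phi,\Psi$ and rational $\varepsilon>0$, let
$$H(\Phi,\Psi,\varepsilon)=\{x:\Psi^{x\boxplus u}\approx\Phi^x\text{ for comeager many }u\text{ in the ball }\|u\|<\varepsilon\}.$$
This set is Borel. Here we use the Montgomery–Novikov theorem [K, Theorem 16.1]: for a Borel subset of a product of Polish spaces, the points whose sections are comeager in a given open set form a Borel set.

**Lemma 10.** *Suppose $\Phi^x\approx B$, and $B$ is densely computable relative to every coarse description of $A_x$. Then $x\in H(\Phi,\Psi,\varepsilon)$ for some $\Psi$ and $\varepsilon$.*

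*Proof.* As $\Psi_0$ ranges over functionals, the Borel sets $\{u:\Psi_0^{x\boxplus u}\approx B\}$ cover $\mathbb U$. One of them is comeager in a ball. We may take its centre $w$ to be supported in some $[0,\ell)$, and its radius to be a rational $\varepsilon<2^{-\ell}$.

If $\|u\|<\varepsilon$, then $u$ vanishes on $[0,\ell)$. Hence $x\boxplus(w+u)=(x\boxplus u)^\sigma$, where $\sigma=(x\boxplus w){\restriction}\ell$. Take $\Psi^z=\Psi_0^{z^\sigma}$. ∎

**Lemma 11.** *Let $H=H(\Phi,\Psi,\varepsilon)$. If $[p]\setminus H$ is small, then $\Phi q$ is invariant for some extension $q$ of $p$.*

*Proof.* We first show that
$$x,x'\in H,\quad x=^*x',\quad\|x-x'\|<\varepsilon\quad\Longrightarrow\quad\Phi^x\approx\Phi^{x'}.\tag{11}$$
Let $w=x'-x$ be supported in $[0,\ell)$. The set $O=\{u:\|u\|<\varepsilon,\ u{\restriction}\ell=0\}$ is nonempty and open in $\mathbb U$. For $u\in O$, we have $\|u+w\|<\varepsilon$ and $x\boxplus(u+w)=x'\boxplus u$. So comeager many $u\in O$ satisfy $\Phi^x\approx\Psi^{x'\boxplus u}\approx\Phi^{x'}$. This proves (11).

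Let $Y=\{y:p(y')\in H\text{ for all }y'=^*y\}$. Its complement is small by Lemma 4(3) and (4). Choose $k$ with $2^{-k}<\varepsilon$.

Suppose $y\in Y$, $y'=^*y$ and $y'{\restriction}k=y{\restriction}k$. We can pass from $y$ to $y'$ in finitely many steps, each changing one coordinate $j\ge k$ by $2^{-j}$. Since $p$ is 1-Lipschitz and preserves $=^*$, (11) applies at every step. Thus $\Phi^{p(y)}\approx\Phi^{p(y')}$.

Take $q=p\circ r_\sigma$, where $\sigma=0^k$. Then $Y_{\Phi q}\supseteq r_\sigma^{-1}(Y)$, and the latter set has small complement. ∎

## 6. Proof of Theorem 2

Call $x$ *good for $\Phi$* if every set $B\approx\Phi^x$ satisfies at least one of the following:

- $A_x\le_{uc}B$ and $A_x\le_{ud}B$;
- $B$ is densely computable, and it is coarsely computable if $\Phi^x$ is total.

**Claim.** *The points of $H=H(\Phi,\Psi,\varepsilon)$ that are not good for $\Phi$ form a small set.*

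We apply Lemma 4(2). By Lemma 4(5), extend a given condition to $p$ with $[p]\cap H$ or $[p]\setminus H$ small. In the first case there is nothing more to do. In the second, use Lemma 6 to arrange that $\Phi^x$ is total for all $x\in[p]$ or for none. By Lemma 11, extend further so that $\Theta=\Phi p$ is invariant.

Suppose some $\Theta r$ satisfies the hypothesis of Proposition 8. Let $r'$ be the condition it provides, and put $q=p\circ r\circ r'$. The conclusion of that proposition, applied with the condition $q$, shows that every point of $[q]$ is good.

Otherwise Proposition 9 applies to $\Theta$, and every point of $p(Y_\Theta)$ is good. The rest of $[p]$ is small by Lemma 4(3). This proves the claim.

**Nontriviality.** For $v\in\{0,1\}$, the map $s_v(y)=(y(0),v,y(1),v,\ldots)$ is a condition. For any $p$, points $x\in[p\circ s_0]$ and $x'\in[p\circ s_1]$ differ by 1 at infinitely many coordinates, so $A_x\not\approx A_{x'}$. Hence $\{x:A_x\approx\psi\}$ is thin for each partial function $\psi$. The set of $x$ with $A_x$ densely computable is therefore small.

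**Minimality.** Let $E$ be the union of this last set and the countably many small sets in the claim. By Lemma 4(1), choose $x\notin E$ and put $A=A_x$. Then $A$ is not densely computable, and so it is not coarsely computable.

Suppose $B\le_{nc}A$ or $B\le_{nd}A$. In either case, $B$ is densely computable relative to every coarse description of $A$. In particular, $\Phi^x\approx B$ for some $\Phi$. If $B\le_{nc}A$, choose $\Phi$ so that $\Phi^x$ is total. By Lemma 10, $x$ belongs to some $H(\Phi,\Psi,\varepsilon)$. Since $x\notin E$, it is good for $\Phi$. This gives (1) and (2) of Theorem 2.

**Continuum many degrees.** Write $E=\bigcup_kE_k$ with each $E_k$ thin. Build a binary tree of conditions in which the conditions at level $k$ miss $E_k$, and the two successors of each $p$ extend $p\circ s_0$ and $p\circ s_1$. By compactness, each branch gives a point $x\notin E$. Different branches give sets $A_x$ in different $\approx$-classes.

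In each of the four structures, a degree meets only countably many $\approx$-classes, because every set below $A$ has a dense description partial computable in $A$. So these sets occupy continuum many minimal degrees. ∎

## References

[A] E. P. Astor, *Asymptotic density, immunity, and randomness*, Computability 4 (2015), 141–158. arXiv:1405.0022.

[AHJ] E. P. Astor, D. R. Hirschfeldt and C. G. Jockusch, Jr., *Dense computability, upper cones, and minimal pairs*, Computability 8 (2019). arXiv:1811.07172.

[CI] P. Cholak and G. Igusa, *Density-1-bounding and quasiminimality in the generic degrees*, J. Symb. Log. 82 (2017). arXiv:1512.09057.

[H] D. R. Hirschfeldt, *A minimal pair in the generic degrees*, J. Symb. Log. 85 (2020). arXiv:1910.05825.

[HJKS] D. R. Hirschfeldt, C. G. Jockusch, Jr., R. Kuyper and P. E. Schupp, *Coarse reducibility and algorithmic randomness*, J. Symb. Log. 81 (2016). arXiv:1505.01707.

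[HJMS] D. R. Hirschfeldt, C. G. Jockusch, Jr., T. H. McNicholl and P. E. Schupp, *Asymptotic density and the coarse computability bound*, Computability 5 (2016), 13–27.

[Hj] G. Hjorth, *Classification and Orbit Equivalence Relations*, American Mathematical Society, 2000.

[I1] G. Igusa, *Nonexistence of minimal pairs for generic computability*, J. Symb. Log. 78 (2013). arXiv:1202.2560.

[I2] G. Igusa, *The generic degrees of density-1 sets, and a characterization of the hyperarithmetic reals*, J. Symb. Log. 80 (2015). arXiv:1402.3747.

[JS1] C. G. Jockusch, Jr. and P. E. Schupp, *Generic computability, Turing degrees, and asymptotic density*, J. London Math. Soc. 85 (2012). arXiv:1010.5212.

[JS2] C. G. Jockusch, Jr. and P. E. Schupp, *Asymptotic density and the theory of computability: a partial survey*. arXiv:1610.06504.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

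[R] T. Royer, *Asymptotic notions of computability*, logic seminar slides, University of Wisconsin–Madison, November 7, 2023. See also his Ph.D. thesis of the same title, University of Chicago, 2025.
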